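# 3D-3D Correspondence for Non-Spherical Seifert Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a state-integral model for the 3D-3D correspondence on every Seifert rational homology sphere with orientable base. This includes flat and hyperbolic base orbifolds, for which the tetrahedron wavefunction admits no positive angles. Every ideal triangulation is assigned a meromorphic function of its cone angles and boundary holonomies. Up to a phase, this function is invariant under relabelings and under all 2-3 moves. Its poles lie on hyperplanes labeled by normal surfaces, and it restricts to the gluing locus whenever certain plurigenera of the base vanish.

## 1 Introduction

The 3D-3D correspondence [1] predicts that a three-manifold $\mathcal M_3$ with a supersymmetric background defines a topological field theory. Its value on a second three-manifold $M$ should be the $\mathcal M_3$ partition function of the gauge theory $T[M]$. For ideally triangulated $M$, one realizes this by attaching a wavefunction to each tetrahedron and gluing with linear integral transforms. The known state integrals of this kind share one analytic input: a tetrahedron can be given three positive angles, and its wavefunction then decays.

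The fibering operators of Closset, Kim and Willett [2] supply a tetrahedron wavefunction for any Seifert manifold. Fan [3] used them to set up the ingredients of a state integral, and found straight integration contours only when the base orbifold has positive Euler characteristic. Among integral homology spheres, this leaves $S^3$ and the Poincaré sphere. That work leaves open the following question:

> Is there a state-integral model for a general Seifert rational homology sphere, in particular when the base is flat or hyperbolic?

We show that there is. Let $\mathcal M_3$ be any Seifert rational homology sphere with orientable base. There are three main points.

1. The gauged/free chiral and SQED$_1$/XYZ identities hold on $\mathcal M_3$ as linear identities, with explicit constants (Theorem 1).
2. Every ideal triangulation has a canonical meromorphic state integral (Theorem 2). It is invariant up to a phase under every 2-3 move, with no positivity assumption (Theorem 3).
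3. All edge constraints can be imposed at once if the plurigenera of the base vanish in degrees set by the closed vertex normal surfaces of the triangulation (Theorem 4).

Ref. [3] also asks whether bent contours are compatible with the usual angle polytopes. We find that the polytope of a single tetrahedron is empty in every non-spherical case, so a different definition of gluing is needed. What replaces positivity is the fact that the canonical bundle of a genus-zero orbifold has no sections.

We do not prove that any two triangulations satisfying the condition in point 3 are connected through such triangulations. Our invariance statement therefore concerns 2-3 moves, as in [4, 5], and we do not claim a topological invariant of $M$.

Sections 2 and 3 give background and the properties of the tetrahedron wavefunction. Section 4 defines the space of states and the gluing operation. Section 5 proves the four theorems, and Section 6 lists open problems.

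## 2 3D-3D Correspondence

### 2.1 Overview

State integrals for lens spaces were constructed by Dimofte [4]. Andersen and Kashaev [5, 6] gave a construction for self-dual abelian groups equipped with a quantum dilogarithm. The underlying integral identities for spheres and lens spaces can be found in [4, 7, 8, 9]. In [10, 11], state integrals are continued meromorphically in the angles, starting from the region where all angles are positive. We reach conclusions of the same form as [10] in a setting where that region is empty.

For general Seifert manifolds, [2] gives a Bethe-sum formula and a $\sigma$-contour integral, and tests dualities numerically. Ref. [3] formulates the two mirror identities as $\sigma$-contour integrals and finds one difference equation for each exceptional fiber.

We borrow several ideas. Gaussians on self-dual groups come from [6], and angle domains from [4, 5]. Quasi-periodicity at rational parameters was used to evaluate state integrals in [12]. Our normal-surface condition is modeled on the 1-efficiency criterion for the 3D index [13, 14]. Continuation of Mellin-type integrals with poles on hyperplanes is familiar from, for example, [15].

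### 2.2 DGG Construction

Let $\mathcal T$ be an ideal triangulation, with $N$ tetrahedra, of an oriented manifold $M$ with torus cusps. Each tetrahedron carries edge parameters satisfying

$$Z_j+Z_j'+Z_j''=R,\qquad K\equiv 2R. \tag{2.1}$$

The symbol $R$ plays the role of $i\pi$. A *form* is an integer combination of these symbols, and its *linear part* is its class modulo $R$. The linear parts make up a lattice $\mathbb Z^{2N}$ with symplectic basis $Z_j,Z_j'$. A *frame* is a list of forms $(\nu_1,\dots,\nu_N;\pi_1,\dots,\pi_N)$ whose linear parts are another symplectic basis. We write $\Lambda$ for the lattice spanned by the linear parts of the positions $\nu_j$.

Each edge $e$ gives a form $C_e$, the sum of the parameters around it. We use two standard facts.

- The linear parts of the $C_e$ span an isotropic sublattice [16].
- There is a *flattening*: an integer-valued linear function on forms that equals $1$ on $R$ and $2$ on every $C_e$ [17].

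By the first fact there are *adapted* frames, in which each $C_e$ is an integer combination of the $\nu_j$ and $R$. The positions then record the cone angles and one holonomy per cusp. The *gluing locus* is given by $C_e=K$ for all $e$.

A 2-3 move replaces tetrahedra $A,B$ by tetrahedra $X,Y,Z$ around a new edge. Set $w=X+Y+Z-K$. After cyclic relabeling, the nine edges of the bipyramid give the following identifications modulo $w$ [1]:

$$\begin{aligned}
X&=A+B,& Y&=A'+B'',& Z&=A''+B',\\
A&=Y''+Z',& A'&=Z''+X',& A''&=X''+Y',\\
B&=Y'+Z'',& B'&=X'+Y'',& B''&=Z'+X''.
\end{aligned}$$

They are equivalent to the equality of frames

$$(A+B,\ A'+B'';\ B'-A,\ A''-B'')=(X,\ Y;\ X'-Z',\ Y'-Z'). \tag{2.2}$$

Using (2.2), a frame $(\nu;\pi)$ of $\mathcal T$ lifts to a frame $(w,\nu;Z',\pi)$ of the new triangulation $\mathcal T'$. Adapted frames lift to adapted frames.

## 3 Seifert Fibering Operators

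### 3.1 Formalism

We follow the conventions of [2, 3]. Take $\mathcal M_3\cong[0;0;(q_1,p_1),\dots,(q_n,p_n)]$, allowing $q_i=1$, and choose $t_i$ with $p_it_i\equiv1\pmod{q_i}$. Define

$$c=\sum_i\frac{p_i}{q_i},\qquad \kappa=-1+\frac12\sum_i\Big(1-\frac1{q_i}\Big).$$

We orient $\mathcal M_3$ so that $c>0$. The Euler characteristic of the base is $-2\kappa$, and we make no assumption on its sign.

The Picard group $P$ of the base has generators $\epsilon_0,\dots,\epsilon_n$ and relations $q_i\epsilon_i=\epsilon_0$. We set $q_0=1$ and $\deg\epsilon_i=1/q_i$. The defining bundle is $L_0=\sum p_i\epsilon_i$, and the canonical bundle is $K=(n-2)\epsilon_0-\sum_{i\ge1}\epsilon_i$, of degree $2\kappa$. For $L=\sum \mathfrak n_i\epsilon_i$, put

$$d(L)=1+\sum_{i=0}^n\lfloor \mathfrak n_i/q_i\rfloor .$$

Let $E$ be the monoid generated by the $\epsilon_i$. These are the effective classes, those with sections [18]. Directly from the definitions,

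$$L\in E\iff d(L)\ge1,\qquad d(K-L)=-d(L),\qquad d(L_1)+d(L_2)-1\le d(L_1+L_2). \tag{3.1}$$

In particular $d(K)=-1$, so

$$\boxed{K\notin E.} \tag{3.2}$$

A mass and a flux, modulo large gauge transformations, give a point $x=(u,\mathfrak n)$ of the group

$$\mathbb A=(\mathbb C\times P)/\mathbb Z(1,L_0).$$

We regard $P$ as the subgroup $u=0$. The homomorphism $\sigma(x)=u-\deg\mathfrak n/c$ has kernel $H\cong H_1(\mathcal M_3,\mathbb Z)$, of order $c\,q_1\cdots q_n$, and $\mathbb A=\mathbb C\times H$. Nonzero elements of $E$ have $\sigma<0$.

The mixed Chern-Simons term is the symmetric bicharacter

$$\langle x,x'\rangle=\exp\Big[-2\pi i\Big(cuu'-u\deg\mathfrak n'-u'\deg\mathfrak n+\sum_{i\ge1}\frac{t_i\mathfrak n_i\mathfrak n_i'}{q_i}\Big)\Big].$$

It equals $e^{-2\pi ic\sigma\sigma'}$ times a pairing on $H$. It is nondegenerate. Indeed, if $\langle x,\cdot\rangle=1$, then pairing with $\epsilon_0$ lets us take $u=0$, pairing with the $\epsilon_i$ gives $\mathfrak n\in\mathbb Z\epsilon_0$, and pairing with $\mathbb C$ gives $\mathfrak n=0$.

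Write

$$y_i=\langle x,\epsilon_i\rangle,\qquad z=y_0=e^{2\pi iu},\qquad \zeta_i=\langle\epsilon_i,\epsilon_i\rangle^{-1}=\langle K,\epsilon_i\rangle.$$

Then $y_i^{q_i}=z$, and $z$ identifies $\mathbb A/P$ with $\mathbb C^*$. For $\operatorname{Im}\sigma>0$, the chiral multiplet partition function of [2, 3] is, with principal branches,

$$\psi(x)=\exp\Big[\frac{c}{2\pi i}\operatorname{Li}_2(z)+(c\sigma-1)\log(1-z)\Big]\prod_{i=1}^n\prod_{k=1}^{q_i-1}(1-\zeta_i^ky_i)^{k/q_i}. \tag{3.3}$$

### 3.2 Difference Equations

A *strip* is a set $|\operatorname{Re}\sigma|\le a$. The phrase "at $\pm i\infty$" means $\operatorname{Im}\sigma\to\pm\infty$, uniformly on each strip.

**Lemma 1.**

(a) The function $\psi$ is meromorphic on $\mathbb A$. It has order $-d(L)$ at $L\in P$ and no other zeros or poles. Thus its poles are $E$ and its zeros are $K-E$.

(b) For $i=0,\dots,n$,
$$\psi(x-\epsilon_i)=(1-y_i)\psi(x). \tag{3.4}$$

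(c) At $+i\infty$, both $\psi$ and $1/\psi$ have asymptotic expansions $\sum_{L\in E}(\text{polynomial in }\sigma)\langle x,L\rangle$, with leading term $1$.

(d) The function $\Gamma(x)=\psi(x)\psi(K-x)$ has no zeros or poles, has modulus one for real $\sigma$, and satisfies
$$\partial_\sigma\log\Gamma=2\pi i(c\sigma+\kappa),\qquad \Gamma(x-\epsilon_i)=-y_i\Gamma(x),\qquad \frac{\Gamma(x+x')\Gamma(0)}{\Gamma(x)\Gamma(x')}=\langle x,x'\rangle^{-1}.$$

The proof is in Appendix A. By (c) and (d), $\psi/\Gamma$ has an expansion at $-i\infty$ in the characters $\langle x,L\rangle^{-1}$, $L\in E$, with leading term $1$.

If $h\in H$ and $2h=0$, then $\Gamma(h)=\Gamma(K+h)$ and $\Gamma(0)=\Gamma(K)$, so (d) gives $\langle K,h\rangle=1$. By nondegeneracy, $K\in2\mathbb A$. We fix $R\in\mathbb A$ with $2R=K$, which is the choice of $R$-symmetry background, and use these elements as the values of the symbols in (2.1). The Gaussian $G(x)=\Gamma(R)/\Gamma(R+x)$ is even and satisfies

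$$G(x+x')=G(x)G(x')\langle x,x'\rangle,\qquad G(x)=e^{-\pi ic\sigma^2}\times(\text{a phase on each component}).$$

The difference equations, together with growth conditions, determine $\psi$.

**Lemma 2.** Let $g$ be a meromorphic solution of (3.4) with poles only in $E$. If $g$ is bounded at $+i\infty$ and $g/\Gamma$ is bounded at $-i\infty$, then $g/\psi$ is constant.

*Proof.* The ratio is $P$-periodic, so it is a function of $z\in\mathbb C^*$. It is holomorphic for $z\ne1$. To examine $z=1$, use the point $x=-\epsilon_0$. There $d=0$, so $g$ is regular and $\psi$ is finite and nonzero. The ratio is also bounded as $z\to0$ and $z\to\infty$, so Liouville's theorem applies. ∎

## 4 Quantization

### 4.1 Wavefunctions

Let $\mathbb A_\delta=\{\operatorname{Re}\sigma=\delta\}$, with measure

$$dx=\mu\sum_Hd(\operatorname{Im}\sigma),\qquad \mu=(q_1\cdots q_n)^{-1/2}.$$

The Fourier transform

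$$Ff(\xi)=\hat f(\xi)=\int_{\mathbb A_0}f(x)\langle x,\xi\rangle^{-1}dx$$

is unitary on $L^2(\mathbb A_0)$.

Call a function *rapidly decreasing* if it decays faster than every exponential on each strip. Let $\mathcal S_N$ be the space of holomorphic, rapidly decreasing functions on $\mathbb A^N$. It is preserved by Fourier transforms, complex translations, and multiplication by $G$, by characters and by polynomials. Our *states* are the continuous linear functionals on $\mathcal S_N$, on which these operators act by transposition. They are the Fourier ultra-hyperfunctions of [19].

A *Mellin-Barnes function* is a meromorphic function $f$ on $\mathbb A$ with finitely many poles and at most exponential growth in each strip. Its poles are divided into *left* poles, with $\operatorname{Re}\sigma$ bounded above, and *right* poles, with $\operatorname{Re}\sigma$ bounded below. It defines a state

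$$[f](\varphi)=\int_{\mathcal C}f\varphi\,dx .$$

Here $\mathcal C$ runs upward, is vertical outside a compact set, and keeps each pole on its designated side. All poles of $\psi$ are left poles.

The state $[f]$ determines $f$. To see this, fix a vertical line and multiply the test function by a polynomial that cancels the finitely many poles on the wrong side of it. Then test against Gaussians on that line. We use this uniqueness argument repeatedly.

Let $\mathcal D$ consist of the rapidly decreasing Mellin-Barnes functions with finitely many poles. For $e\in\mathcal D$, the state $F[e]$ is given by an entire function $\hat e$. Shifting the contour shows that, at $\mp i\infty$,

$$\hat e(\xi)=\pm2\pi\mu\sum\operatorname{Res}_{\sigma(x)}\,e(x)\langle x,\xi\rangle^{-1}+\text{rapidly decreasing}. \tag{4.1}$$

The sum runs over left poles for the upper sign and over right poles for the lower sign. A pole at $b$ contributes $\langle b,\xi\rangle^{-1}$ times a polynomial in $\sigma(\xi)$, and any polynomial can be obtained in this way.

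Call a function *$a$-small* if it is holomorphic and $O(e^{-2\pi ca|\operatorname{Im}\sigma|})$ on $|\operatorname{Re}\sigma|\le a$. The Fourier transform of an $(a+1)$-small function is $a$-small.

**Lemma 3.** Suppose a Mellin-Barnes function $f$ has expansions $\sum_{b\in E_\pm}(\text{polynomial})\langle x,b\rangle$ at $\pm i\infty$. Assume the sets $E_\pm$ are disjoint and finite in each strip, with $\operatorname{Re}\sigma$ bounded above on $E_+$ and below on $E_-$. Then $F[f]=[h]$, where $h$ has left poles in $E_+$ and right poles in $E_-$. The residue sums (4.1) for $f$ are asymptotic expansions of $h$.

*Proof.* Fix a large $a$. Choose $e_1\in\mathcal D$ with the polar parts of $f$ in the strip of half-width $a+1$. By (4.1), there is $e_2\in\mathcal D$, with left poles in $E_+$ and right poles in $E_-$, such that $F^{-1}[e_2]$ reproduces any given finite number of terms of both expansions. Hence we can arrange

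$$[f]=[e_1]+F^{-1}[e_2]+f_a$$

with $f_a$ being $(a+1)$-small. Then $h=\hat e_1+e_2+\hat f_a$ has the stated properties on the strip of half-width $a$. By uniqueness, these functions agree as $a$ grows. ∎

### 4.2 Affine Symplectic Action

For a form $\ell=m\cdot Z+m'\cdot Z'+rR$ and $b\in\mathbb A$, define the line operator

$$W_\ell(b)f(x)=\langle m\cdot x+rR,\,b\rangle\,G(b)^{m\cdot m'}f(x+m'b).$$

We say that $U$ *implements* a frame if conjugation by $U$ sends each $W_\ell(b)$ to the operator obtained by rewriting $\ell$ in that frame. Direct substitution, using $G(b)^2=\langle b,b\rangle$, gives the following effects on a frame:

| Operator | New frame |
|---|---|
| multiplication by $G$ | $(\nu;\pi+\nu)$ |
| Fourier transform $F$ | $(\pi;-\nu)$ |
| translation by $R$ | $(\nu+R;\pi)$ |
| multiplication by $\langle x,R\rangle$ | $(\nu;\pi+R)$ |
| multiplication by $\Gamma$ | $(\nu;\pi+R-\nu)$ |

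Together with $GL(N,\mathbb Z)$ changes of variables, these generate $ISp(2N,\mathbb Z)$. So every frame is implemented by a product $U$ of them.

This $U$ is unique up to a phase. Indeed, write $\Gamma(x)=\Gamma(R)/G(x-R)$ and move all shifts by $R$ to the left, which produces only powers of the phase $G(R)$. A product implementing the original frame is then a unitary operator commuting with all translations and characters of $\mathbb A_0^N$, and hence a scalar.

In particular, $\rho=\Gamma F$ implements the relabeling $(Z';Z'')$, and $\rho^3$ is a phase.

By a *polynomial* on $\mathbb A^N$ we mean a function that is polynomial in the $\sigma$ coordinates on each component. A polynomial $Q$ on $\mathbb A$ is a linear combination of $b$-derivatives of $\langle\cdot,b\rangle$ at points $b\in H$. The same combination of the $W_\ell(b)$ defines an operator $Q(\ell)$, which is covariant under changes of frame. If $\ell$ involves only positions and $R$, then $Q(\ell)$ acts by multiplication.

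### 4.3 Angles and Kernels

An *angle assignment* is a real linear function $\theta$ on forms with $\theta(R)=\sigma(R)=-\kappa/c$. Put $\alpha_j=\theta(Z_j)$ and $\beta_j=\theta(Z_j')$, viewed as points of $\mathbb C\subset\mathbb A$. The *angle domain* $\operatorname{dom}\Psi$ of a state $\Psi$ is the interior of the set of $\theta$ for which

$$\prod_j\langle x_j,\beta_j\rangle^{-1}\,\Psi(x+\alpha)\in L^2(\mathbb A_0^N).$$

Checking the generators above shows that $\theta\in\operatorname{dom}\Psi$ if and only if $(\theta(\nu),\theta(\pi))\in\operatorname{dom}U\Psi$.

A state is *regular at* $\alpha\in\mathbb R^N$ if it is given by integrating a holomorphic function over $\operatorname{Re}\sigma=\alpha$. The function must be defined, with at most exponential growth, for $\operatorname{Re}\sigma$ near $\alpha$. It is unique.

If $(\alpha,\beta)\in\operatorname{dom}\Psi$, then $\Psi$ is regular at $\alpha$. Indeed, the $L^2$ function above remains in $L^2$ under small real translations. Its Fourier transform is therefore square-integrable against small exponential weights. By Cauchy-Schwarz, the function extends to a bounded holomorphic function on a thin tube.

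**Definition.** A meromorphic function $\mathcal Z$ on $\mathbb A^N$ is the *kernel* of $\Psi$ if the following holds. For each $\alpha$ there is a polynomial $Q$, not identically zero on any component, such that $Q\Psi$ is regular at $\alpha$ and represented there by $Q\mathcal Z$.

Kernels are unique, as one sees by multiplying by the product of two such polynomials. They depend linearly on $\Psi$, and line operators act on them by the same formulas as on states. Where $\Psi$ is already regular, its kernel is the ordinary wavefunction. We define the **state integral** of $\mathcal T$ in a frame implemented by $U$ as

$$\boxed{\mathcal Z_{\mathcal T}=\text{kernel of }U[\psi]^{\otimes N}.} \tag{4.2}$$

Its existence is proved in Section 5.3.

## 5 State-Integral Model

### 5.1 Decomposing the Tetrahedron

The tetrahedron can degenerate in three ways, and we separate them. Let $\mathcal D_E\subset\mathcal D$ consist of the functions whose poles are all left poles lying in $E$.

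**Lemma 4.** For every $a$ there are $e_0,e_1,e_2\in\mathcal D_E$ and an $a$-small function $f_a$ such that

$$[\psi]=f_a+[e_0]+\rho^{-1}[e_1]+\rho^{-2}[e_2]. \tag{5.1}$$

Here $e_0$ has the same polar part as $\psi$ at $0$, and the pole of $e_2$ at $0$ is simple.

*Proof.* Choose $e_0$ to cancel the poles of $\psi$ in the strip. Now apply (4.1) to $e\in\mathcal D_E$.

The state $\rho^{-1}[e]=F^{-1}[e/\Gamma]$ is entire and rapidly decreasing at $-i\infty$. At $+i\infty$ it reproduces any finite sum of polynomials times characters $\langle x,L\rangle$, $L\in E$.

The state $\rho^{-2}[e]\propto\Gamma\hat e$ is entire and rapidly decreasing at $+i\infty$. At $-i\infty$ it reproduces $\Gamma$ times any finite sum of polynomials times $\langle x,L\rangle^{-1}$.

These are exactly the two expansions of $\psi$, so we subtract sufficiently many terms of each. The $L=0$ term of $\psi/\Gamma$ is constant, which makes the pole of $e_2$ at $0$ simple. ∎

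We attach the last three terms of (5.1) to $V=Z,Z',Z''$, respectively. The term attached to $V$ has two properties:

- Its angle domain contains the half-plane $\theta(V)>0$.
- Some operator $Q(V)$, with $Q$ vanishing only at finitely many points of $E$, turns it into a test function.

### 5.2 σ-Contour Identities

Define $\gamma=2\pi\mu\operatorname{Res}_{\sigma=0}\psi$. In terms of the Dedekind sums $\mathsf s(p,q)$, Appendix A gives

$$\gamma=\exp\Big[\pi i\Big(\frac12-\frac c{12}+\sum_i\mathsf s(p_i,q_i)\Big)\Big]. \tag{5.2}$$

**Theorem 1.** For every $\kappa$,

$$\boxed{\rho[\psi]=\gamma[\psi].} \tag{5.3}$$

Moreover, for $s\in\mathbb A\setminus P$,

$$\boxed{F\Big[\frac{\psi(x)}{\psi(x+K-s)}\Big]=\gamma\Big[\frac{\psi(K-s-\xi)}{\psi(K-s)\,\psi(K-\xi)}\Big].} \tag{5.4}$$

On both sides of (5.4), the poles in $E$ are left poles and all others are right poles.

#### 5.2.1 Gauged/Free Chiral Duality

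We prove (5.3). Applying $\rho$ to (5.1) gives

$$\rho[\psi]=\rho f_a+\rho[e_0]+[e_1]+\rho^{-1}[e_2].$$

Letting $a$ grow, we find $\rho[\psi]=[g]$, where $g$ has only left poles, all in $E$.

Fix a strip and take $a$ large. At $+i\infty$, only the last term contributes, and it is bounded because the pole of $e_2$ at $0$ is simple. At $-i\infty$, only $\rho[e_0]$ contributes, and (4.1) gives $g/\Gamma\to\gamma$.

The Fourier transform of (3.4) says that $g/\Gamma$ is multiplied by $1-y_i^{-1}$ under $x\mapsto x-\epsilon_i$. Since $\Gamma$ is multiplied by $-y_i$, the function $g$ satisfies (3.4). Lemma 2 now gives $g=\gamma\psi$. ∎

#### 5.2.2 SQED₁/XYZ Duality

We prove (5.4). Let $f_s(x)=\psi(x)/\psi(x+K-s)$. Its left poles lie in $E$ and its right poles in $s-E$. By Lemma 1(d),

$$f_s(x)\propto\langle x,K-s\rangle\,\frac{\psi(s-x)}{\psi(K-x)}.$$

So Lemma 3 applies with $E_+=E$ and $E_-=K-s-E$. Write $F[f_s]=[h]$, and let $h_0$ be the bracketed function on the right of (5.4).

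With $\tau=\langle K-s,\epsilon_i\rangle$, we have

$$(1-\tau y_i)f_s(x-\epsilon_i)=(1-y_i)f_s(x).$$

This also holds for the states, because left and right poles lie in different cosets of $P$. Its Fourier transform is

$$(1-\tau\zeta_i^{-1}y_i^{-1})\,h(\xi-\epsilon_i)=(1-y_i^{-1})\,h(\xi),$$

where now $y_i=\langle\xi,\epsilon_i\rangle$. By (3.4), $h_0$ satisfies the same equations. Thus $h/h_0$ is a function on $\mathbb A/P=\mathbb C^*$.

Its only possible poles are at the cosets $P$ and $P-s$. At their representatives $-\epsilon_0$ and $K-s+\epsilon_0$, the function $h$ is regular and $h_0$ is finite and nonzero. So $h/h_0$ has no poles.

At $+i\infty$, the simple pole of $f_s$ at $s$ gives $h=O(\langle s,\xi\rangle^{-1})$, while $h_0$ is asymptotic to a nonzero multiple of $\langle s,\xi\rangle^{-1}$. At $-i\infty$, the pole at $0$ gives $h\to\gamma/\psi(K-s)$, while $h_0\to1/\psi(K-s)$. Liouville's theorem gives $h=\gamma h_0$. ∎

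#### 5.2.3 Comments on Straight Contours

The angle domain of the tetrahedron is exactly

$$\operatorname{dom}[\psi]=\{\theta(Z)>0,\ \theta(Z')>0,\ \theta(Z'')>0\}.$$

Lemma 4 shows that it contains this triangle. Conversely, if $[\psi]$ is regular at $\alpha$, then the representing function must be $\psi$. For $\alpha<0$, its integral differs from $[\psi]$ by a nonzero sum of residues. Since the domain is open, $\theta(Z)>0$, and (5.3) gives the other two inequalities.

The three angles sum to $-\kappa/c$. The domain is therefore empty precisely when $\kappa\ge0$, and no choice of $R$-charges restores the usual construction.

### 5.3 Gluing

Choose one parameter $V_j\in\{Z_j,Z_j',Z_j''\}$ in each tetrahedron. Consider the nonzero forms

$$\ell=\sum_jk_jV_j,\qquad k_j\in\mathbb Z_{\ge0},$$

whose linear part lies in $\Lambda$. Such a form is a *circuit* if its support is minimal and the $k_j$ are coprime. A minimal support determines the coefficients up to scale, so there are finitely many circuits. Each is a nonconstant affine function $\ell(\nu)$ of the positions.

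**Theorem 2.** The state integral (4.2) exists for every triangulation and every frame. It is holomorphic outside the hyperplanes $\ell(\nu)\in E$, where $\ell$ runs over circuits.

More precisely, let $\Omega\subset\mathbb R^N$ be a ball. There is a product $Q=\prod_\ell Q_\ell(\ell)$, with each $Q_\ell$ vanishing only at finitely many points of $E$, such that $QU[\psi]^{\otimes N}$ is regular throughout $\Omega$.

*Proof.* For a choice of the $V_j$, call a set $J$ of tetrahedra *free* if $\{V_j\}_{j\in J}$ supports no circuit.

*Step 1: free sets can be given positive angles.* Suppose $J$ is free. By Gordan's alternative, there is a real linear function on $\mathbb Z^{2N}$ that vanishes on $\Lambda$ and is positive on each $V_j$, $j\in J$. Adding a large multiple of it to an angle assignment, we obtain for each $\alpha\in\Omega$ a $\theta$ with

$$\theta(\nu)=\alpha,\qquad \theta(V_j)>0\quad(j\in J). \tag{5.5}$$

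There are finitely many choices of $J$ and $V_j$, so these $\theta$ may be taken in a bounded set. Fix $a$ larger than all the resulting values $|\theta(Z_j)|$ and $|\theta(Z_j')|$.

*Step 2: expansion.* Insert (5.1) in each tetrahedron and expand. In a given term $\Psi$, the tetrahedra in some set $I$ carry a state attached to a parameter $V_j$, and the others carry $f_a$. For $j\in I$, choose a polynomial $Q_j$ such that $Q_j(V_j)$ turns the $j$th factor into a test function. Its zero set $E_j$ is a finite subset of $E$.

The $V_j$ commute, so we may treat them as coordinates on $\mathbb A^I$. Consider the ideal generated by the products

$$\prod_{j\in I\setminus J}Q_j(V_j),\qquad J\subset I\text{ free}.$$

At a common zero of these products, the set $\{j:V_j\in E_j\}$ is not free. It therefore supports a circuit $\ell=\sum k_jV_j$, whose value lies in the finite set $\sum k_jE_j\subset E$.

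Choose $Q_\ell$ vanishing exactly on this finite set. By the Nullstellensatz on each component, a power of $\prod_\ell Q_\ell(\ell)$ lies in the ideal. Calling this power $Q$, we have

$$Q\Psi=\sum_{J\text{ free}}c_J(V)\prod_{j\in I\setminus J}Q_j(V_j)\,\Psi$$

for some polynomials $c_J$.

*Step 3: regularity.* Expand $c_J$ into products of one-variable polynomials, which preserve $\mathcal D_E$. Each resulting term is a product state. Its factors are attached to $V_j$ for $j\in J$, are test functions for $j\in I\setminus J$, and equal $f_a$ otherwise. Its angle domain therefore contains the assignments (5.5). By Section 4.3, its image under $U$ is regular throughout $\Omega$.

After applying $U$, the operator $Q$ is multiplication by a polynomial in $\nu$. Multiplying together the polynomials obtained for the finitely many terms $\Psi$ proves the precise statement. Dividing by $Q$ gives a meromorphic function, and by uniqueness these functions agree as $\Omega$ grows. ∎

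Since line operators act on kernels, $\mathcal Z_{\mathcal T}$ inherits the difference equations of [3] for every tetrahedron $j$ and every fiber $i$:

$$U\big(W_{Z_j'}(-\epsilon_i)+W_{Z_j}(\epsilon_i)-1\big)U^{-1}\,\mathcal Z_{\mathcal T}=0 .$$

### 5.4 Pachner Moves

**Theorem 3.** Cyclically relabeling a tetrahedron changes $\mathcal Z_{\mathcal T}$ only by a constant phase. Let $\mathcal T'$ be obtained from $\mathcal T$ by any 2-3 move, and give it the lifted frame. Then no component of $\{w=0\}$ lies in the polar set of $\mathcal Z_{\mathcal T'}$, and

$$\boxed{\mathcal Z_{\mathcal T'}(0,\nu)=(\text{constant phase})\cdot\mathcal Z_{\mathcal T}(\nu).}$$

*Proof.* Relabeling invariance is (5.3). We first establish the move for the bipyramid as an identity of states, and then pass to kernels.

*Step 1: two tetrahedra.* Define

$$U_2f(X,Y)=\Gamma(X)\Gamma(Y)\int\frac{f(x,X-x)}{\Gamma(X-x)}\,\langle x,Y\rangle^{-1}dx .$$

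This operator implements (2.2). Indeed, division by $\Gamma$ gives the frame $(A,B;A',-B'')$. The change of variables and Fourier transform give $(A+B,A'+B'';-B'',-A)$. The final factors of $\Gamma$ give the left side of (2.2).

For $\varphi\in\mathcal S_2$ and $v\notin E$, let

$$I(X,v)=\int_{\mathcal C}\psi(Y)\psi(v-Y)\varphi(X,Y)\,dY,$$

with $E$ on the left of the contour and $v-E$ on its right. Take $\delta>0$ such that $\mathbb A_\delta$ avoids $P$. In $U_2[\psi]^{\otimes2}$, we may integrate $X$ over $\mathbb A_\delta$ and $x$ over $\mathbb A_{\delta/2}$. The latter line separates $E$ from $X-E$, and $\psi(X-x)/\Gamma(X-x)=1/\psi(x+K-X)$. Applying (5.4) with $s=X$ gives

$$U_2[\psi]^{\otimes2}(\varphi)=\gamma\int_{\mathbb A_\delta}\psi(X)\,I(X,K-X)\,dX. \tag{5.6}$$

*Step 2: three tetrahedra.* Change variables from $(X,Y,Z)$ to $(w,X,Y)$ and pair $[\psi]^{\otimes3}$ with $\varphi(X,Y)$. The resulting state in $w$ is represented, for large $\operatorname{Re}\sigma(w)$, by

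$$k_\varphi(w)=\int\psi(X)\,I(X,K+w-X)\,dX. \tag{5.7}$$

To continue it, write $I$ as a vertical integral plus finitely many residues at points $Y=v-L_2$, $L_2\in E$. Each residue involves at most $d(L_2)-1$ derivatives of $\psi\varphi$. Hence $I$ is meromorphic in $v$, with poles only in $E$. By (3.1), its pole order at $L\in E$ is at most

$$\max_{L_1+L_2=L}\big(d(L_1)+d(L_2)-1\big)\le d(L),\qquad L_1,L_2\in E. \tag{5.8}$$

Away from these poles, $I$ is rapidly decreasing in $X$ and grows at most exponentially in $v$.

The integrand of (5.7) thus has left poles in $E$ and right poles in $K+w-E$. A separating contour continues $k_\varphi$ holomorphically to all $w$ with $K+w\notin E$. By (3.2), this includes $w=0$.

At $w=0$, the possible right pole at $X=K-L$ has order at most $d(L)$ by (5.8). It is canceled by the zero of $\psi(X)$ there, which has order exactly $d(L)$. We may therefore move the contour to $\mathbb A_\delta$. Comparing with (5.6) gives

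$$\gamma\,k_\varphi(0)=U_2[\psi]^{\otimes2}(\varphi). \tag{5.9}$$

*Step 3: the other tetrahedra.* Let $\Psi$ and $\Psi'$ be the full states of $\mathcal T$ and $\mathcal T'$ in their frames. They are obtained from the states in Steps 1 and 2 by tensoring with the remaining tetrahedra and applying the same operator, which does not act on $w$. We can transpose these operations onto the test function.

So for each $\varphi\in\mathcal S_N$, the one-variable state $\Psi'(\,\cdot\otimes\varphi)$ is represented for large $\operatorname{Re}\sigma(w)$ by a function $k_\varphi$. This function is holomorphic for $K+w\notin E$ and satisfies $\gamma k_\varphi(0)=\Psi(\varphi)$.

*Step 4: kernels.* Apply Theorem 2 to $\mathcal T'$, with $\Omega$ a large ball about the origin, to obtain a polynomial $Q(w,\nu)$.

A circuit can be constant on a component of $\{w=0\}$ only if its linear part is proportional to that of $w$. Comparing tetrahedron by tetrahedron, the only such circuit is $X+Y+Z=K+w$. Since $K\notin E$, the corresponding factor of $Q$ does not vanish at $w=0$. Hence $Q(0,\nu)$ is not identically zero on any component, which proves the claim about the polar set.

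Write $Q=\sum_rQ_r^{(1)}(w)Q_r^{(2)}(\nu)$. By uniqueness of representing functions,

$$\int_{\mathbb A_0^N}(Q\mathcal Z_{\mathcal T'})(w,\nu)\,\varphi(\nu)\,d\nu=\sum_rQ_r^{(1)}(w)\,k_{Q_r^{(2)}\varphi}(w)$$

for $\operatorname{Re}\sigma(w)$ large and within $\Omega$. Both sides continue analytically to $w=0$, where the right side equals $\gamma^{-1}\Psi(Q(0,\cdot)\varphi)$.

Thus $Q(0,\cdot)\Psi$ is regular at the origin and represented by $\gamma(Q\mathcal Z_{\mathcal T'})(0,\cdot)$. By the definition of the kernel, $\mathcal Z_{\mathcal T}=\gamma\,\mathcal Z_{\mathcal T'}(0,\cdot)$. ∎

### 5.5 Normal Surfaces

It remains to impose all edge constraints at once. A flattening shows that the gluing locus is nonempty.

Define a *closed circuit* as in Section 5.3, with $\Lambda$ replaced by the rational span of the linear parts of the $C_e$. For a closed circuit $\ell$, let $k\ge1$ be minimal such that

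$$k\ell=\sum_em_eC_e+rR,\qquad m_e,r\in\mathbb Z,$$

and set $\chi(\ell)=-2\sum m_e-r$. Evaluating on a flattening shows that $\chi(\ell)$ is well defined.

Geometrically, the coefficients of $k\ell$ are the quadrilateral coordinates of a closed vertex normal surface, and $\chi(\ell)$ is its formal Euler characteristic [14]. We use only the combinatorial definition.

Call $\mathcal T$ *$\mathcal M_3$-efficient* if $-\chi(\ell)R\notin E$ for every closed circuit $\ell$.

**Theorem 4.** If $\mathcal T$ is $\mathcal M_3$-efficient, then in any adapted frame $\mathcal Z_{\mathcal T}$ restricts to a meromorphic function on the gluing locus. If an $\mathcal M_3$-efficient $\mathcal T'$ is obtained from any $\mathcal T$ by a 2-3 move, then both state integrals restrict, and the restrictions agree up to a constant phase.

*Proof.* A circuit that is not closed is nonconstant on each component of the gluing locus. A closed circuit satisfies $k\ell=-\chi(\ell)R$ there, so $\ell\in E$ would imply $-\chi(\ell)R\in E$. By Theorem 2, no component of the gluing locus lies in the polar set. The second statement follows from Theorem 3. ∎

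For $\chi(\ell)=-2m$, the condition is that the $m$th plurigenus of the base vanish:

$$d(mK)=1-2m+\sum_i\big\lfloor m(1-1/q_i)\big\rfloor\le0 .$$

Normal tori violate it for every $\mathcal M_3$, and genus-two surfaces never do.

If $\kappa<0$, a strict angle structure forces $-\chi(\ell)>0$. Then $\sigma(-\chi(\ell)R)>0$, so $\mathcal T$ is $\mathcal M_3$-efficient. This recovers the familiar positivity hypothesis as a special case.

### 5.6 Examples

**The Brieskorn sphere $\Sigma(2,3,7)$.** This is the $E_{10}$ homology sphere excluded in [3], with fibers $(2,1),(3,-1),(7,-1)$. Here

$$c=\tfrac1{42},\qquad \mathbb A=\mathbb C,\qquad K=-1,\qquad R=-\tfrac12,\qquad \gamma=e^{43\pi i/504}.$$

The poles of $\psi$ are the negatives of the elements of the monoid $\langle6,14,21\rangle$. The first zero, at $-1$, lies to the left of the first pole, at $0$, so no line separates the poles from the zeros.

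Theorems 1–3 nevertheless apply. A triangulation is efficient exactly when no closed circuit has $-\chi/2\in\langle6,14,21\rangle$. In particular, vertex surfaces of genus two through six cause no obstruction.

**The figure-eight knot.** The standard triangulation has $C_1=2Z_1+Z_1'+2Z_2+Z_2'$ and $C_2=4R-C_1$ [14]. The frame $\nu_j=Z_j-Z_j''$, $\pi_j=-Z_j$ is adapted, since $C_1=K+\nu_1+\nu_2$. The longitude is $2\nu_2$. There are no circuits, so the triangulation is efficient for every $\mathcal M_3$.

On the gluing locus $\nu_2=-\nu_1=\lambda$, we obtain

$$\mathcal Z(\lambda)=\phi(\lambda)\phi(-\lambda),\qquad \phi(\lambda)=\int\psi(x)\,G(x)^2\,\langle x,\lambda+R\rangle^{-1}dx .$$

The contour is $\sigma\in\delta+e^{3\pi i/4}\mathbb R$, with $\delta>0$, on each component.

To justify this contour, pair with a test function and move the upper tail far to the left and the lower tail far to the right. The integrand then decays exponentially, so the integrals may be interchanged. The tails can next be rotated, and the decay becomes Gaussian.

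The function $\phi$ is entire, and it is not identically zero because $U$ is invertible. Hence $\mathcal Z$ is a nonzero entire function for every Seifert integral homology sphere.

## 6 Outlook

The most immediate open problem is connectivity. Theorem 4 would give a topological invariant if efficient triangulations were connected by moves that preserve efficiency. Our condition is also only sufficient, since residues along a candidate polar hyperplane may cancel.

It would be useful to compare (4.2) with the Bethe-sum formula of [2] in arbitrary rank. We have not proved that they agree.

Finally, the 2-3 move relied on $K\notin E$, which fails when the base has positive genus. In that case the contour in (5.7) is pinched at $w=0$. We expect that any extension to higher genus must include the fermion zero modes and treat the superpotential before taking this limit.

## A Explicit Formulas

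**Comparison with fibering operators.** Let $D_i(y)=\prod_{k=1}^{q_i-1}(1-\zeta_i^ky)^{k/q_i}$. Shifting the index gives

$$D_i(\zeta_iy)=D_i(y)\,(1-y)\,(1-y^{q_i})^{-1/q_i}. \tag{A.1}$$

Hence the flux operator of [2, 3] times $D_i(e^{2\pi iu/q_i})$ equals $D_i(y_i)(1-z)^{-\mathfrak n_i/q_i}$. Multiplying the fibering operators and the factor $(1-z)^{-1-\mathfrak n_0}$ gives (3.3).

**Proof of Lemma 1.** Under $x\mapsto x-\epsilon_i$, the quantity $c\sigma$ increases by $1/q_i$, and $y_i$ is multiplied by $\zeta_i$. The other $y_j$ are unchanged. So (A.1) gives (b). Expanding (3.3) in the $y_i$ gives (c).

With $\varpi(t)=t/(1-t)$, differentiation gives

$$\frac{\partial_\sigma\log\psi}{2\pi i}=(1-c\sigma)\varpi(z)-\sum_{i\ge1}\sum_{k=0}^{q_i-1}\frac k{q_i^2}\,\varpi(\zeta_i^ky_i). \tag{A.2}$$

This is meromorphic, with at most simple poles, all in $P$. At $L=\sum\mathfrak n_i\epsilon_i$, the residue of $\partial_\sigma\log\psi$ is

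$$-1-\deg L+\sum_i\{\mathfrak n_i/q_i\}=-d(L),$$

where braces denote the fractional part. This is an integer, which proves (a).

Under $x\mapsto K-x$, we have

$$z\mapsto z^{-1},\qquad y_i\mapsto\zeta_i/y_i,\qquad c\sigma\mapsto-2\kappa-c\sigma.$$

Substitute these into (A.2), replace $k$ by $q_i-1-k$, and use $\varpi(1/t)=-1-\varpi(t)$ and $\sum_k\varpi(\zeta_i^ky_i)=q_i\varpi(z)$. This gives

$$\frac{\partial_\sigma\log\Gamma}{2\pi i}=c\sigma+\kappa+\Big(2+2\kappa-\sum_i\frac{q_i-1}{q_i}\Big)\varpi(z)=c\sigma+\kappa .$$

For real $\sigma$, the same substitution in (3.3) cancels the terms $\operatorname{Im}\operatorname{Li}_2$. It leaves $|\Gamma|=|1-z|^{-2-2\kappa+\sum(q_i-1)/q_i}=1$.

By (b), $\Gamma(x-\epsilon_i)/\Gamma(x)=(1-y_i)/(1-y_i^{-1})=-y_i$. Therefore $\Gamma(x+x')\langle x,x'\rangle/\Gamma(x)$ is independent of $x$, both for $x'=-\epsilon_i$ and for $x'\in\mathbb C$. The elements $x'$ with this property form a subgroup, and these elements generate $\mathbb A$. This proves (d). ∎

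**The constant $\gamma$.** Near $x=0$,

$$\psi\sim\frac{i}{2\pi\sigma}\,e^{-\pi ic/12}\prod_iD_i(1).$$

Pairing $k$ with $q_i-k$ gives $|D_i(1)|=\sqrt{q_i}$. Since $\arg(1-\zeta_i^k)=\pi(\{t_ik/q_i\}-\frac12)$, we also have

$$\arg D_i(1)=\pi\,\mathsf s(t_i,q_i)=\pi\,\mathsf s(p_i,q_i).$$

This proves (5.2).

As a check, the vector multiplet measure of [2, 3] is $-du\prod_i\mathcal G^{(0)}_{q_i,p_i}/\sqrt{q_i}$, with $\mathcal G^{(0)}_{q,p}=e^{\pi i(p/12q-\mathsf s(p,q))}$. Summed over fluxes, it equals $\gamma^{-1}dx$. With that measure, the constants in Theorem 1 are exactly $1$.
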